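\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{Transient line limits in frequency control with order-optimal derating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed frequency controllers can steer a power network to an optimal
dispatch that respects its line limits. Their guarantees on line flows hold at
equilibrium. It has remained open whether bounded actuators can also enforce
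the limits during the transient, and how much line capacity this costs.

We determine this cost for the linearized swing equations. The disturbance may
vary arbitrarily in time, provided that each of its values is feasible in steady
state with a relative reserve margin $\eps$. On networks of polynomial volume
growth, with any inertia, we give a distributed controller whose flows stay
within $O(\eps^{-1}\log(1/\eps))$ times a uniform steady-state angle limit,
whatever the number $n$ of buses. On arbitrary networks without inertia the
factor is $O(\eps^{-1}\log n)$. We prove that no controller, even a centralized
one that knows the disturbance, improves either order in the worst case. With
weak damping and unrestricted topology the factor can be nearly $\sqrt n$. Our
controller respects the actuator limits at all times, and it restores the
nominal frequency and the optimal dispatch when the disturbance settles.
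\end{abstract}

\section{Introduction}

Frequency control corrects the mismatch between generation and demand. The
power that it moves must cross transmission lines, and a line that carries too
much is disconnected by its protection. Operators account for this through a
static test: there must be a dispatch, within the capacity of the generators
and controllable loads, whose steady-state flows are below the line limits.

This test ignores the passage from one operating point to the next. Simulation
studies show that transient flows can exceed both their initial and their final
values, and can start cascades that a static analysis misses
\cite{simonsen,schafer}. Lines must therefore be derated, that is, loaded in
steady state to only a fraction of their rating. One would like to know how
small this fraction must be under the best possible control, and whether it
must shrink as the network grows.

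Earlier analytic work falls into three groups. The first designs distributed
\emph{optimization dynamics} that converge to a dispatch with line constraints
\cite{mzl,zmlb,stegink,wang,chen}. The controller of Wang et al.\ \cite{wang},
which is the closest to our objective, also keeps the actuators within capacity
during the transient. It imposes the line limits at equilibrium only. The second
group uses \emph{set invariance and barrier functions} to obtain guarantees
during the transient \cite{zhang,multiarea,dallanese,ajeyemi,albustami}. The
protected variables there are frequencies and voltages. These results do not
show that a statically feasible disturbance leaves the actuators enough
authority to protect the lines. The third group computes \emph{robustness
certificates} for a given network and controller \cite{vu,lee}. A certificate
does not tell us what a better controller could achieve, or how the answer
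scales.

{\it Contributions of this work:}
We find the order of the derating that is necessary and sufficient for line
limits to hold at all times. Let $\rho$ be the peak angle difference across a
line divided by the steady-state angle limit, and let $\eps$ be the reserve
margin. The worst-case values of $\rho$ are as follows; Corollary~\ref{cor:main}
gives the precise statement.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Networks & Every controller & Our controller\\ \hline
Polynomial growth, any inertia & $\Omega(\eps^{-1}\log(1/\eps))$ & $O(\eps^{-1}\log(1/\eps))$\\
Any topology, no inertia & $\Omega(\eps^{-1}\log n)$ & $O(\eps^{-1}\log n)$\\
Any topology, inertia-to-damping ratio $\tau$ & $\Omega(n^{1/2-10/\sqrt\tau})$ & $O(\eps^{-1}\sqrt n\log n)$
\end{tabular}
\end{center}
Thus the guarantee that the first group gives at equilibrium cannot be extended
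to the transient at full rating by any design. It can be extended after
derating, and on networks of finite dimension, such as planar lattices, the
derating does not depend on the size. To our knowledge these are the first
all-time bounds on line flows, uniform over a class of networks, that follow
from static feasibility with saturating actuators, and the first matching lower
bounds.

Our controller runs a virtual network without inertia, driven by the same
injections as the physical one, and feeds back its phases. Virtual phases and
flows are due to Mallada, Zhao and Low \cite{mzl}, where they agree with the
physical ones at equilibrium. We compare the two networks along the entire
trajectory. The virtual network is bounded with an exponential potential, a
standard tool in online routing \cite{aspnes}. The comparison uses the
conjugation method of Combes and Thomas \cite{combes} and complex interpolation.
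Saturated local feedback under static feasibility is also known to stabilize
buffer networks \cite{bauso}, but there the flows are the control inputs,
whereas here they obey Kirchhoff's laws. Related limits on scaling are known for
network coherence \cite{bamieh} and for clock skew between neighbors
\cite{lenzen}.

Section~\ref{sec:control} states the problem and the controller.
Section~\ref{sec:upper} proves the upper bounds and convergence,
Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:ext}
treats sinusoidal flows.

\section{Preliminaries}

We write $\|\cdot\|_\infty$ for the maximum norm and its induced matrix norm,
$\1$ for the all-ones vector, and $\1_i$ for the $i$th unit vector. We set
$y_+:=\max\{y,0\}$ and $[y]_a^b:=\max\{a,\min\{y,b\}\}$. Inequalities between
vectors are componentwise. A hat denotes the Laplace transform, and $\log$ is
the natural logarithm.

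\subsection{Network Model}

The network is a connected graph $(\N,\E)$ with $n\ge2$ buses and incidence
matrix $C$. The neighbors of bus $i$ form the set $\N_i$, and $\dist$ is the hop
distance. Line $ij$ has susceptance $B_{ij}>0$ and carries the flow
$B_{ij}(\theta_i-\theta_j)$. Let $B:=\diag(B_e)$, $L:=CBC^\top$ and
$b_i:=\sum_{j\in\N_i}B_{ij}$. The phases $\theta$ and frequency deviations
$\omega$ obey
\begin{equation}\label{eq:swing}
\dot\theta=\omega,\qquad M\dot\omega+D\omega=p+u-L\theta .
\end{equation}
Here $M=\diag(M_i)$ with $M_i\ge0$ is the inertia, $D=\diag(D_i)$ with $D_i>0$
is the damping, $p$ is a measurable disturbance, and $u$ is the controllable
injection. Load buses and droop-controlled inverters may have $M_i=0$. Define
\[
\tau_i:=\frac{M_i}{D_i},\qquad \tau:=\max_i\tau_i,\qquad
\beta:=\max_i\frac{b_i}{D_i},\qquad \underline\beta:=\min_i\frac{b_i}{D_i},\qquad
\chi:=\beta/\underline\beta .
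\]
The size of the network enters our bounds only through the \emph{local volume}
\[
V(\mu):=\max_{k\in\N}\sum_{i\in\N}\frac{D_i}{D_k}\,e^{-\mu\dist(k,i)},\qquad\mu\ge0 .
\]
With uniform damping, $V(\mu)\le V(0)=n$.

\subsection{Operational Constraints}

The actuators must satisfy $\underline u\le u(t)\le\overline u$ at all times. The
steady-state line limits are $\overline P_e\le\gamma B_e$, where $\gamma>0$ is a
common limit on angle differences. For a constant $p$ and costs $\mathcal C_i$,
an optimal dispatch is a solution of
\begin{equation}\label{eq:opf}
\min_{u,\theta}\ \sum_{i\in\N}\mathcal C_i(u_i)\quad\text{subject to}\quad
p+u=L\theta,\quad\underline u\le u\le\overline u,\quad
|BC^\top\theta|\le\overline P .
\end{equation}
The network starts at rest within the limit:
$\|C^\top\theta(0)\|_\infty\le\gamma$, and $\omega_i(0)=0$ whenever $M_i>0$. The
\emph{overload factor} of a trajectory is
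\[
\rho:=\frac1\gamma\sup_{t\ge0}\|C^\top\theta(t)\|_\infty .
\]
A line whose rating is at least $\rho\gamma B_e$ is never overloaded.

\section{Transient congestion control}\label{sec:control}

\begin{problem}\label{prob}
Find a controller for \eqref{eq:swing} that uses communication between neighbors
only, respects the actuator limits, converges to an optimal dispatch when $p$
becomes constant, and has the smallest possible worst-case overload factor.
\end{problem}

The following condition is in force throughout.

\begin{assumption}[Static feasibility with margin]\label{as:feas}
There is $\eps\in(0,1]$ such that for every $t\ge0$ there are vectors
$u^\circ(t)$ and $g(t)$ with
\[
p(t)+u^\circ(t)=CBg(t),\qquad\|g(t)\|_\infty\le\gamma,\qquad
\underline u_i+\eps\gamma b_i\le u_i^\circ(t)\le\overline u_i-\eps\gamma b_i .
\]
\end{assumption}

This holds if \eqref{eq:opf} has, for each $p(t)$, a feasible point that leaves
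at every bus a reserve of $\eps$ times $\gamma b_i$, the total angle-limited
capacity of its lines. The vectors $u^\circ$ and $g$ are unknown to the
controller, and no bound is placed on how fast $p$ varies. The disturbance at a
bus may exceed the local capacity by almost $\gamma b_i$, so it cannot in
general be cancelled where it occurs.

Our size-independent bounds use a second condition.

\begin{assumption}[Polynomial growth]\label{as:growth}
There are $a,d\ge1$ such that $\sum_{i:\dist(k,i)\le r}D_i\le a\,r^dD_k$ for all
$k\in\N$ and $r\ge1$.
\end{assumption}

Since $e^{-\mu\dist(k,i)}=\int_{\dist(k,i)}^\infty\mu e^{-\mu r}dr$,
Assumption~\ref{as:growth} gives, for $\mu>0$,
\begin{equation}\label{eq:V}
V(\mu)\le a\int_0^\infty\mu e^{-\mu r}(1+r)^d\,dr\le c(a,d)\,(1+1/\mu)^d .
\end{equation}

\subsection{Virtual Network}

The controller follows a setpoint $u^p(t)\in[\underline u,\overline u]$, which
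may be any measurable signal, and a reference phase $\psi(t)$. We call
$\psi\in C^2$ \emph{admissible} if $\psi(0)=\theta(0)$, $\dot\psi(0)=0$, and at
all times
\begin{equation}\label{eq:adm}
\|C^\top\psi\|_\infty\le\gamma,\qquad
|M_i\ddot\psi_i+D_i\dot\psi_i|\le\tfrac12\eps\gamma b_i .
\end{equation}
For example, $\psi\equiv\theta(0)$ is admissible. Bus $i$ computes a virtual
phase $\phi_i$ and its control input by
\begin{subequations}\label{eq:ctrl}
\begin{align}
D_i\dot\zeta_i&=D_i\omega_i+\sum_{j\in\N_i}B_{ij}\big((\theta_i-\theta_j)-(\phi_i-\phi_j)\big),
\qquad\zeta_i(0)=\theta_i(0),\label{eq:ctrl-a}\\
\phi_i&=\zeta_i+\tau_i(\omega_i-\dot\psi_i),\label{eq:ctrl-b}\\
u_i&=\big[u_i^p-K_i(\phi_i-\psi_i)\big]_{\underline u_i}^{\overline u_i},
\label{eq:ctrl-c}
\end{align}
\end{subequations}
with any gain $K_i\ge(\overline u_i-\underline u_i)/\gamma$. It needs its own
frequency, the flows on its lines, and the virtual phases of its neighbors. The
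closed loop is globally Lipschitz in its state, so solutions exist for all time
and are unique.

Put $x:=\phi-\psi$, $\tilde\theta:=\theta-\psi$ and
$q:=p+u-M\ddot\psi-D\dot\psi-L\psi$. Differentiating \eqref{eq:ctrl-b} and using
\eqref{eq:swing} and \eqref{eq:ctrl-a} gives
\begin{equation}\label{eq:two}
D\dot x+Lx=q,\qquad M\ddot{\tilde\theta}+D\dot{\tilde\theta}+L\tilde\theta=q,
\end{equation}
both with zero initial state. So the virtual network receives the same input as
the physical one, although \eqref{eq:ctrl} does not measure $p$. The next two
lemmas, proved in the Appendix, bound the virtual network and the effect of
inertia.

\begin{lemma}[Virtual phases]\label{lem:virtual}
Under Assumption~\ref{as:feas}, and for any admissible $\psi$, we have
$\|x(t)\|_\infty\le\gamma H$ for all $t\ge0$, where
\[
H:=1+\frac{40}{\eps}\log\big(8\chi V(\eps/40)\big).
\]
\end{lemma}

\begin{lemma}[Effect of inertia]\label{lem:inertia}
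If $q$ is bounded, the solutions of \eqref{eq:two} satisfy
$\sup_t\|\tilde\theta(t)\|_\infty\le\Gamma\sup_t\|x(t)\|_\infty$, and $x(t)\to0$
implies $\tilde\theta(t)\to0$. One can take
\begin{enumerate}
\item[(i)] $\Gamma=c(\beta\tau,a,d)$ under Assumption~\ref{as:growth};
\item[(ii)] $\Gamma=1$ if $M=0$;
\item[(iii)] $\Gamma=c(\beta\tau)\sqrt{V(0)}$ in general.
\end{enumerate}
\end{lemma}

\begin{remark}
If $M=0$, then $\phi=\theta$. With constant $u^p$ and $\psi$, the law
\eqref{eq:ctrl} is then a saturated integral controller with no communication.
\end{remark}

\subsection{Distributed Reference Governor}

To reach an optimal dispatch we take $u^p$ from a \emph{planner}. This is any
algorithm with outputs $u^p(t)\in[\underline u,\overline u]$ and $\theta^p(t)$,
the latter continuous, that converge to a solution of \eqref{eq:opf} whenever
$p$ is eventually constant.

Distributed planners are known. Suppose that each $\mathcal C_i$ is $C^2$ and
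strongly convex in $(\underline u_i,\overline u_i)$ and tends to infinity at the
endpoints, and that \eqref{eq:opf} has a feasible point with $u$ in the
interior. For constant $p$, the primal-dual dynamics of \cite[Sec.~IV]{mzl}, with
one control area, then converge from every initial state to a single point whose
injections and virtual phases solve \eqref{eq:opf}. They use $p_i$ at bus $i$ and
messages between neighbors. Running them with a software copy of the swing
equations gives a planner.

The phases $\theta^p$ may move quickly and violate the line limits before they
converge. We therefore filter them. Choose $\tau_0>0$ with $\tau_0\ge\tau$, and
$0<\nu\le\eps\gamma\underline\beta/2$. With $\xi(0)=\psi(0)=\theta(0)$, let
\begin{equation}\label{eq:gov}
\dot\xi_i=\Big[\tau_0^{-1}\big([\theta_i^p]_{l_i}^{r_i}-\xi_i\big)\Big]_{-\nu}^{\nu},
\qquad\tau_0\dot\psi_i=\xi_i-\psi_i,
\end{equation}
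where $l_i:=\max_{j\in\N_i}\xi_j-\gamma$ and $r_i:=\min_{j\in\N_i}\xi_j+\gamma$.

\begin{lemma}[Reference]\label{lem:gov}
For every continuous $\theta^p$, the reference generated by \eqref{eq:gov} is
admissible. If $\theta^p(t)\to\theta^*$ and $\|C^\top\theta^*\|_\infty\le\gamma$,
then $\psi\to\theta^*$ and $\dot\psi,\ddot\psi\to0$.
\end{lemma}

\section{Overload bound and convergence}\label{sec:upper}

We first bound the flows for an arbitrary disturbance. We then show that the
same controller reaches the optimum when the disturbance settles.

\begin{theorem}[Line limits at all times]\label{thm:upper}
Let Assumption~\ref{as:feas} hold and let $\psi$ be admissible. The closed loop
\eqref{eq:swing}, \eqref{eq:ctrl} respects the actuator limits and satisfies
\begin{equation}\label{eq:upper}
\rho\le\overline\rho(\eps):=3\Gamma+\frac{80\,\Gamma}{\eps}\log\big(8\chi V(\eps/40)\big).
\end{equation}
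Under Assumption~\ref{as:growth}, $\overline\rho(\eps)\le c\,\eps^{-1}\log(2/\eps)$,
where $c$ depends only on $a$, $d$, $\chi$ and $\beta\tau$.
\end{theorem}

\begin{IEEEproof}
The actuator limits hold by \eqref{eq:ctrl-c}. Assumption~\ref{as:feas} and
\eqref{eq:adm} show that $q$ is bounded. By Lemmas~\ref{lem:virtual}
and~\ref{lem:inertia},
\[
\|C^\top\theta\|_\infty\le\|C^\top\psi\|_\infty+2\|\tilde\theta\|_\infty
\le\gamma(1+2\Gamma H).
\]
Taking $\Gamma\ge1$ gives \eqref{eq:upper}. The last claim follows from
\eqref{eq:V} and Lemma~\ref{lem:inertia}(i).
\end{IEEEproof}

\begin{theorem}[Convergence to the optimum]\label{thm:conv}
Let Assumption~\ref{as:feas} hold and let $p$ be eventually constant. Suppose
that $(u^p,\theta^p)$ converges to a solution $(u^*,\theta^*)$ of
\eqref{eq:opf}. Then the closed loop \eqref{eq:swing}, \eqref{eq:ctrl},
\eqref{eq:gov} satisfies \eqref{eq:upper}, and $u\to u^*$, $\theta\to\theta^*$
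and $\omega\to0$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:gov} and Theorem~\ref{thm:upper} give \eqref{eq:upper}. Write
$\sigma_i(x_i):=u_i^*-[u_i^*-K_ix_i]_{\underline u_i}^{\overline u_i}$. Since
$\psi\to\theta^*$, $\dot\psi,\ddot\psi\to0$ and eventually $p=L\theta^*-u^*$, we
have $q_i=-\sigma_i(x_i)+o(1)$. As $x$ is bounded,
\[
\frac{d}{dt}\,\tfrac12x^\top Dx=-S(x)+o(1),\qquad
S(x):=x^\top Lx+\sum_ix_i\sigma_i(x_i).
\]
Every term of $S$ is nonnegative. If $S(x)=0$, then $x=c\1$ for some $c$. If
$c>0$, then $\sigma_i(c)=0$ for all $i$, which forces $u^*=\underline u$. This is
impossible because $\1^\top u^*=-\1^\top p=\1^\top u^\circ>\1^\top\underline u$.
The case $c<0$ is excluded in the same way.

So $S$ is continuous and positive away from the origin. For each $\delta>0$,
the derivative above is therefore eventually below a negative constant whenever
$x^\top Dx\ge\delta$. Hence $x\to0$ and $u\to u^*$. Lemma~\ref{lem:inertia}
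gives $\tilde\theta\to0$, so $\theta\to\theta^*$. Finally,
$M_i\dot\omega_i+D_i\omega_i\to0$ by \eqref{eq:swing}, and thus $\omega\to0$.
\end{IEEEproof}

\section{Fundamental limits}\label{sec:lower}

In this section $u$ is an arbitrary measurable signal on $[0,\infty)$ within the
actuator limits. The results therefore cover centralized controllers that know
the entire disturbance. Each example has $D_i=1$, $1\le b_i\le3$,
$\overline P_e=\gamma B_e$ and $\overline u_i=-\underline u_i=\eps\gamma b_i$, and
satisfies Assumption~\ref{as:feas} with $u^\circ=0$. Scaling allows us to set
$\gamma=1$ in the proofs. Bounded inputs make $\theta$ grow at most linearly, so
its Laplace transform exists for $\operatorname{Re}s>0$.

For integers $\ell\ge1$ and $J\ge2$, build a tree $\mathcal T$ from paths of
$\ell$ lines with unit susceptance. Generation~1 is one path that starts at the
root. For $j<J$, two paths of generation $j+1$ start at the far end of each path
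of generation $j$. The network $\mathcal G(\ell,J,B_0)$ consists of two copies of
$\mathcal T$ whose roots $o_+$ and $o_-$ are joined by a tie line of susceptance
$B_0\in(0,1]$. It has at most $\ell2^{J+1}$ buses.

\begin{theorem}[Unavoidable overload]\label{thm:lower}
Let $\eps\le1/100$, $\ell=\lfloor1/(100\eps)\rfloor$ and $J\ell^2\ge5\tau$. On
$\mathcal G(\ell,J,B_0)$, with any inertias $M_i\in[0,\tau]$, there is a step
disturbance between two feasible operating points after which every control has
\[
\rho\ge\frac{J\ell}{30\,(1+6\ell B_0)} .
\]
\end{theorem}

\begin{IEEEproof}
The proof has three steps.

\noindent\textbf{Step 1:} We choose an initial phase profile that increases away
from the root.

\noindent\textbf{Step 2:} We express a time average of the root phase as a
spatial average of that profile, plus the effects of the control and the tie
line.

\noindent\textbf{Step 3:} We show that the spatial average is large and the two
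effects are small.

\step{Proof of step 1:}
Define $h$ on $\mathcal T$ to be zero at the root $o$. Across the $m$th line of
a path, let it increase by $(\ell+m)/(2\ell)$ in generations $1,\dots,J-1$, and
by $(\ell+1-m)/\ell$ in generation $J$. All increments lie in $(0,1]$. Let
$\Lambda$ be the set of buses on the paths of generation $J$, excluding their
starting points, and let $L_0$ be the Laplacian of $\mathcal T$.

The value $-(L_0h)_i$ is the sum of the outgoing increments at $i$ minus the
incoming one. It equals $(\ell+1)/(2\ell)$ at the root, $1/(2\ell)$ inside a path
of generation less than $J$, and $1/\ell$ or $1$ at a branching bus. On
$\Lambda$ it equals $-1/\ell$. Hence
\begin{equation}\label{eq:h}
-(L_0h)_i\ge\frac1{2\ell}\quad(i\notin\Lambda),\qquad
-(L_0h)_i=-\frac1\ell,\quad h_i\ge\frac{(J-1)\ell}2\ge\frac{J\ell}4\quad(i\in\Lambda).
\end{equation}
Set $\theta(0)=h$ on the first copy and $\theta(0)=-h$ on the second. This is an
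equilibrium for $p=L\theta(0)$ and $u=0$. At time zero, $p$ steps to $0$. Both
values of $p$ are feasible with margin $\eps$.

\step{Proof of step 2:}
Assume $\rho<\infty$. Let $s:=5/(J\ell^2)$, so that $s\tau\le1$. The vectors
$X:=s\hat\theta(s)$ and $U:=s\hat u(s)$ are time averages of $\theta$ and $u$.
Thus $|U_i|\le3\eps$ and $|X_{o_+}-X_{o_-}|\le\rho$. Let $\kappa:=\diag(\kappa_i)$
with $\kappa_i:=s+M_is^2\in[s,2s]$. On the first copy, \eqref{eq:swing} becomes
\[
(\kappa+L_0)X=\kappa h+U-f\1_o,\qquad f:=B_0(X_{o_+}-X_{o_-}).
\]
The matrix $\kappa+L_0$ is a symmetric nonsingular M-matrix, so
$y:=(\kappa+L_0)^{-1}\1_o$ is nonnegative. The weights $m_i:=\kappa_iy_i$ sum to
one because $L_0\1=0$. Multiplying by $y^\top$ gives
\begin{equation}\label{eq:avg}
X_{o_+}=\sum_im_ih_i+y^\top U-fy_o .
\end{equation}

\step{Proof of step 3:}
Let $m_\Lambda:=\sum_{i\in\Lambda}m_i$. Since $y^\top(\kappa+L_0)h=h_o=0$,
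\eqref{eq:h} yields
\[
\sum_im_ih_i=-y^\top L_0h\ge\frac{1-m_\Lambda}{4\ell s}-\frac{m_\Lambda}{\ell s}
=\frac{(1-5m_\Lambda)J\ell}{20}.
\]
Also $\sum_im_ih_i\ge m_\Lambda J\ell/4$. Using the first bound when
$m_\Lambda\le1/10$ and the second otherwise, we get $\sum_im_ih_i\ge J\ell/40$.
For the control term, $\sum_iy_i\le1/s$ gives
$|y^\top U|\le3\eps/s\le3J\ell/500$.

We bound $y_o$ by Thomson's principle. Send a unit flow $\iota$ from the root,
split it equally at each branching, and absorb it uniformly on $\Lambda$.
Generation $j$ has $\ell2^{j-1}$ lines, each with flow at most $2^{1-j}$, so
$\sum_e\iota_e^2\le2\ell$. Moreover,
$\sum_{i\in\Lambda}|\Lambda|^{-2}\kappa_i^{-1}\le J\ell2^{1-J}/5\le\ell$. Orient
the lines away from the root. Conservation of flow and the Cauchy--Schwarz
inequality give
\[
y_o=\sum_{ij}\iota_{ij}(y_i-y_j)+\frac1{|\Lambda|}\sum_{i\in\Lambda}y_i
\le\sqrt{3\ell}\,\sqrt{y^\top(\kappa+L_0)y}=\sqrt{3\ell y_o}.
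\]
So $y_o\le3\ell$, and \eqref{eq:avg} gives
$X_{o_+}\ge0.019\,J\ell-3\ell B_0\rho$. The same argument on the second copy
gives this lower bound for $-X_{o_-}$. Adding the two,
$\rho\ge0.038\,J\ell-6\ell B_0\rho$, which proves the claim.
\end{IEEEproof}

Taking $B_0=1$ gives $\rho\ge J/210$. The overload is therefore unbounded even
when all lines are identical and the margin is fixed. The next result shows that
inertia makes it much larger when Assumption~\ref{as:growth} is dropped.

\begin{theorem}[Inertia and exponential growth]\label{thm:inertial}
Let $\eps\le1/100$ and $\tau\ge100$. Join the roots of two complete binary trees
of depth $J\ge1$ by a line, and set $B_e=1$, $M_i=\tau$ and $\theta(0)=0$. There
is a disturbance satisfying Assumption~\ref{as:feas} for which every control has
\[
\rho\ge\tfrac1{13}\,n^{1/2-10/\sqrt\tau}-\tfrac14 .
\]
\end{theorem}

\begin{IEEEproof}
Let $s=\sigma+\mathrm i\varpi$ with $\sigma=1/\tau$ and $\varpi>0$,
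$\tau\varpi^2=3+2/\tau$. Then $z:=\tau s^2+s=-3+3\mathrm i\varpi$. Put
$w:=(zI+L)^{-1}(\1_{o_+}-\1_{o_-})$, where $o_\pm$ are the roots. Choose $p=Cg$
with $g_e(t)=\cos(\varpi t+\alpha_e)$, where $\alpha_e$ makes
$e^{\mathrm i\alpha_e}(C^\top w)_e$ real and nonnegative. Then
\[
\hat\theta_{o_+}(s)-\hat\theta_{o_-}(s)=w^\top\big(C\hat g(s)+\hat u(s)\big),\qquad
\hat g_e(s)=\frac{e^{\mathrm i\alpha_e}}{2\sigma}
+\frac{e^{-\mathrm i\alpha_e}}{2(\sigma+2\mathrm i\varpi)} .
\]
The left side of the first equation has modulus at most $\rho/\sigma$. Since
$\sigma\le\varpi$ and $|\hat u_i(s)|\le3\eps/\sigma$, it follows that
$\rho\ge\frac14\|C^\top w\|_1-3\eps\|w\|_1$. The definition of $w$ gives
$3\|w\|_1\le|z|\,\|w\|_1\le2+2\|C^\top w\|_1$. Hence
\begin{equation}\label{eq:w1}
\rho\ge\tfrac13\|w\|_1-\tfrac14 .
\end{equation}

By symmetry, $w$ takes the values $\pm2^{-k/2}y_k$ at depth $k$ of the two trees,
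where
\[
(z+4)y_0-\sqrt2\,y_1=1,\qquad
y_{k+1}=\frac{z+3}{\sqrt2}\,y_k-y_{k-1}\quad(1\le k<J).
\]
We have $|z+3|=3\varpi\le3\sqrt{5/\tau}\le1$. The first equation therefore gives
$\|(y_0,y_1)\|_2\ge1/3$. Each step of the recursion is a rotation plus a matrix
of norm at most $5/\sqrt\tau\le1/2$. It multiplies the Euclidean norm by at least
$1-5/\sqrt\tau\ge2^{-10/\sqrt\tau}$. Using the last two levels and
$2^J\le n\le2^{J+2}$,
\[
\|w\|_1\ge2^{(J+1)/2}\big(|y_{J-1}|+|y_J|\big)
\ge\frac{n^{1/2-10/\sqrt\tau}}{3\sqrt2}.
\]
Substitution in \eqref{eq:w1} completes the proof.
\end{IEEEproof}

We can now answer Problem~\ref{prob}. Consider networks normalized so that
$D_i=1$, $1\le b_i\le3$ and $M_i\le\tau$. For a class of such networks, let
$\rho^*$ be the smallest overload factor that can be guaranteed for all its
members, all allowed initial states, and all actuator limits and disturbances
that satisfy Assumption~\ref{as:feas}. The controller may be centralized and may
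be designed for each instance.

\begin{corollary}[Optimal derating]\label{cor:main}
Let $\eps\le1/100$.
\begin{enumerate}
\item[(i)] For the networks that satisfy Assumption~\ref{as:growth}, with fixed
$a\ge5$, $d\ge2$ and $\tau\ge0$, we have
$\rho^*=\Theta(\eps^{-1}\log(1/\eps))$ as $\eps\to0$.
\item[(ii)] For the networks with $M=0$ and at most $n$ buses, where
$n\ge\eps^{-2}$, we have $\rho^*=\Theta(\eps^{-1}\log n)$ with absolute constants.
\item[(iii)] For all networks with at most $n$ buses and fixed $\tau>400$, we have
$\rho^*=\Omega(n^{1/2-10/\sqrt\tau})$ and $\rho^*=O(\eps^{-1}\sqrt n\log n)$ as
$n\to\infty$.
\end{enumerate}
The distributed controller \eqref{eq:ctrl}, \eqref{eq:gov} attains all three
upper bounds.
\end{corollary}

\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{thm:upper}, the three cases of
Lemma~\ref{lem:inertia}, and $V(\mu)\le n$. For the lower bounds in (i) and (ii),
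take $B_0=1/\ell$ in Theorem~\ref{thm:lower}. This gives $\rho\ge J\ell/210$ with
$\ell\ge1/(200\eps)$.

For (i), let $J=\lfloor\log_2\ell\rfloor$. For small $\eps$ we have $J\ge2$ and
$J\ell^2\ge5\tau$. Branching buses are at least $\ell$ hops apart, so a ball of
radius $1\le r<\ell$ has at most $1+4r$ buses. A ball of radius $r\ge\ell$ has at
most $\ell2^{J+1}\le2r^2$ buses. Thus Assumption~\ref{as:growth} holds with $a=5$
and $d=2$.

For (ii), let $J=\lfloor\log_2(n/\ell)\rfloor-1$. The network has at most $n$
buses, and $n/\ell\ge100\sqrt n$ implies $J\ge\frac12\log_2n$. For (iii), apply
Theorem~\ref{thm:inertial} with the largest depth that uses at most $n$ buses.
\end{IEEEproof}

\section{Framework Extensions}\label{sec:ext}

\subsection{Loaded Networks}

Since \eqref{eq:swing} is linear, its variables may be deviations from any
operating point, with $\theta(0)=0$. Then $\gamma$ bounds only the \emph{change}
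in line angles that is needed to accommodate the disturbance in steady state.
Theorem~\ref{thm:upper} shows that a line with headroom
$\overline\rho(\eps)\gamma B_e$ stays within its rating, whatever its initial
loading.

\subsection{Sinusoidal Flows}

The transient bound also holds for nonlinear flows when $\gamma$ is small. Under
Assumption~\ref{as:growth}, the required smallness does not depend on $n$.

\begin{corollary}\label{cor:sin}
Replace $L\theta$ in \eqref{eq:swing} by $CB\sin(C^\top\theta)$, and keep the
controller \eqref{eq:ctrl} with an admissible $\psi$. If
Assumption~\ref{as:feas} holds and $\gamma^2\,\overline\rho(\eps/2)^3<3/4$, then
$\rho\le2\overline\rho(\eps/2)$.
\end{corollary}

\begin{IEEEproof}
A trajectory of the nonlinear system solves \eqref{eq:swing} with the
disturbance $p+CB\big(C^\top\theta-\sin(C^\top\theta)\big)$. As long as
$\|C^\top\theta\|_\infty\le(6\gamma)^{1/3}$, the inequality
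$|y-\sin y|\le|y|^3/6$ shows that this disturbance satisfies
Assumption~\ref{as:feas} with $(2\gamma,\eps/2)$ in place of $(\gamma,\eps)$. The
gains and the reference remain valid for these parameters. By causality,
Theorem~\ref{thm:upper} gives
$\|C^\top\theta\|_\infty\le2\gamma\overline\rho(\eps/2)<(6\gamma)^{1/3}$ on that
interval. By continuity, the interval is $[0,\infty)$.
\end{IEEEproof}

\section{Concluding remarks}

Steady-state feasibility does not allow any frequency controller to keep all
lines within the same limits during transients. The necessary derating has order
$\eps^{-1}\log(1/\eps)$ on networks of polynomial growth, and order
$\eps^{-1}\log n$ on arbitrary networks without inertia. A distributed controller
attains both orders and converges to the optimal dispatch.

These are worst-case orders. The constants are large and have not been
optimized, and a particular network may need much less derating. We have assumed
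some reserve at every bus, actuators without lag, and a common angle limit as the
measure of overload. For networks with both inertia and exponential growth, our
exponents of $n$ agree only as $\tau\to\infty$; the exponent for fixed $\tau$
remains open.

\appendix

\subsection{Proof of Lemma~\ref{lem:virtual}}

\begin{IEEEproof}
Scale so that $\gamma=1$. By Assumption~\ref{as:feas},
\[
q=CBg'+v,\qquad g':=g-C^\top\psi,\qquad v:=u-u^\circ-M\ddot\psi-D\dot\psi,
\]
with $\|g'\|_\infty\le2$. If $x_i\ge1$, the choice of $K_i$ gives
$u_i=\underline u_i$, and hence $v_i\le-\eps b_i/2$.

Fix a bus $k$. Let $\lambda:=\eps/40$ and $w_i:=e^{-\lambda\dist(k,i)}$, and
define
\[
E_i:=e^{\lambda(x_i-1)_+},\qquad f_i:=E_i-1,\qquad
\Phi:=\sum_iw_iD_i\Big(\frac{f_i}{\lambda}-(x_i-1)_+\Big).
\]
Each bracket is nonnegative and is a $C^1$ function of $x_i$ with derivative
$f_i$. By \eqref{eq:two}, for almost every $t$,
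\begin{equation}\label{eq:Phidot}
\dot\Phi=\sum_{ij\in\E}B_{ij}(w_if_i-w_jf_j)\big(g'_{ij}-(x_i-x_j)\big)
+\sum_iw_if_iv_i .
\end{equation}

Orient each line so that $\Delta:=x_i-x_j\ge0$; this can only change the sign of
$g'_{ij}$. Write $w_if_i-w_jf_j=w_i(f_i-f_j)+(w_i-w_j)f_j$ and note that
$|w_i-w_j|\le2\lambda w_i$. The term of line $ij$ in \eqref{eq:Phidot} is then at
most $B_{ij}w_iY$, where
\[
Y:=(f_i-f_j)(2-\Delta)+2\lambda f_j(2+\Delta).
\]
If $\Delta\le2$, then $f_i-f_j\le\lambda\Delta E_i$ and $\Delta(2-\Delta)\le1$, so
$Y\le9\lambda E_i$. If $\Delta>2$, we use $f_i-f_j\ge\lambda\Delta f_j$. This is
clear when $f_j=0$, and otherwise it follows from $E_i=e^{\lambda\Delta}E_j$. It
gives $Y\le\lambda f_j\big(8-(\Delta-2)^2\big)\le8\lambda E_i$.

Since $9\lambda\le\eps/4$, and $f_i>0$ only when $x_i>1$,
\[
\dot\Phi\le\frac\eps4\sum_iw_ib_iE_i-\frac\eps2\sum_iw_ib_if_i
=\frac\eps4\sum_iw_ib_i(1-f_i)
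\le\frac\eps4\big(\beta D_kV(\lambda)-\lambda\underline\beta\Phi\big).
\]
As $\Phi(0)=0$, we obtain $\lambda\Phi\le\chi D_kV(\lambda)$ at all times. Keep
only the term of bus $k$ and put $y:=\lambda(x_k-1)_+$. Then
$e^y-1-y\le\chi V(\lambda)$. For $y\ge2$ the left side is at least $e^y/2$, and
$2<\log8$, so in all cases $y\le\log(8\chi V(\lambda))$. This is $x_k\le H$. The
same argument applied to $-x$ gives $-x_k\le H$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:inertia}}

\begin{IEEEproof}
Rescale time so that $\beta=1$; then $\tau$ stands for the original $\beta\tau$.
Let $A:=D^{-1}L$. It satisfies $\|A\|_\infty\le2$ and is self-adjoint, with
spectrum in $[0,2]$, for the norm $\|y\|_D^2:=\sum_iD_i|y_i|^2$. Define
\[
T:=\diag(\tau_i),\qquad F(s):=(I+sT)^{-1},\qquad Z(s):=s(I+sT),\qquad
G(s):=(Z+A)^{-1}.
\]
By \eqref{eq:two}, the transfer matrix from $x$ to $\tilde\theta$ is $G(sI+A)$.
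Since $sI=ZF$,
\begin{equation}\label{eq:split}
G(sI+A)=F+Q,\qquad Q:=GA(I-F).
\end{equation}
Each diagonal entry of $F$ is the identity or a first-order averaging filter, so
$F$ has peak gain one. If $M=0$, then $Q=0$, which proves (ii). In general we
show that the impulse response $k(t)$ of $Q$ is integrable, and we take
$\Gamma=1+\int_0^\infty\|k(t)\|_\infty dt$. Integrability also shows that $x\to0$
implies $\tilde\theta\to0$. The main task is to bound
$N(s):=\|sG(s)\|_\infty$.

\step{Step 1: a bound on a sector.}
Define $\eta_0\in(0,\pi/6]$ by $\sin\eta_0=1/(2\sqrt{1+8\tau})$, and let
$\Sigma:=\{s\ne0:|\arg s|\le\pi/2+\eta_0\}$. For $\|y\|_D=1$ we have
$\langle(Z+A)y,y\rangle_D=s+ms^2+\alpha$ with $m\in[0,\tau]$ and $\alpha\in[0,2]$.
For $s=re^{\mathrm i\vartheta}\in\Sigma$,
\[
e^{-\mathrm i\vartheta}(s+ms^2+\alpha)
=r+(r^2m+\alpha)\cos\vartheta+\mathrm i(r^2m-\alpha)\sin\vartheta .
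\]
If $\cos\vartheta\ge0$ or $r^2m+\alpha\le r\sqrt{1+8\tau}$, the real part is at
least $r/2$. Otherwise $(r^2m-\alpha)^2=(r^2m+\alpha)^2-4r^2m\alpha\ge r^2$ and
$|\sin\vartheta|\ge1/2$, so the imaginary part has modulus at least $r/2$.
Therefore $G$ has no pole in $\Sigma$, and
\begin{equation}\label{eq:l2}
\|G(s)\|_D\le2/|s|,\qquad N(s)\le2\sqrt{V(0)}\qquad(s\in\Sigma).
\end{equation}
Steps 2 and 3 remove the dependence on $V(0)$ under Assumption~\ref{as:growth}.
In them, $c_1,c_2,c_3$ depend only on $\tau$, $a$ and $d$.

\step{Step 2: spatial decay.}
Fix $s\in\Sigma$ and a bus $k$. Let $e^\mu=1+|s|/4$ and
$W:=\diag(e^{-\mu\dist(k,i)})$. The entries of $WAW^{-1}-A$ vanish unless $i$ and
$j$ are neighbors, and are then at most $(|s|/4)B_{ij}/D_i$ in modulus. The
matrix $(B_{ij}/D_i)$ is nonnegative and self-adjoint, with row sums at most one.
Hence $\|WAW^{-1}-A\|_D\le|s|/4$. As $W$ commutes with $Z$, \eqref{eq:l2} and a
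Neumann series give $\|WGW^{-1}\|_D\le4/|s|$. For $\|y\|_\infty\le1$,
\[
\sqrt{D_k}\,|(Gy)_k|\le\|WGy\|_D\le\frac4{|s|}\|Wy\|_D
\le\frac4{|s|}\sqrt{D_kV(2\mu)} .
\]
Using \eqref{eq:V} and $1/\mu\le1+4/|s|$, we get
\begin{equation}\label{eq:crude}
N(s)\le c_1(1+1/|s|)^{d/2}\qquad(s\in\Sigma).
\end{equation}

\step{Step 3: interpolation.}
Let $\eta:=\eta_0/(2d)$ and $r_0:=\sin\eta/(1+2\tau)$. If $\arg s=\pi/2-\eta$ and
$|s|\le r_0$, then
\[
\operatorname{Re}Z_{ii}\ge|s|\sin\eta-\tau|s|^2\ge\tfrac12|s|\sin\eta .
\]
The rows of $A$ sum to zero and its off-diagonal entries are nonpositive. So
$Z+A$ is diagonally dominant with this margin, and $N(s)\le2/\sin\eta$.

On the domain $\Omega:=\{0<|s|<r_0,\ \pi/2-\eta<\arg s<\pi/2+\eta_0\}$ consider
\[
\Upsilon(s):=\frac d2\cdot\frac{\arg s-\pi/2+\eta}{\eta_0+\eta}\,\log\frac{r_0}{|s|}.
\]
This function is nonnegative. It is harmonic because
$\log|s|\arg s=\frac12\operatorname{Im}(\log s)^2$. The bound just proved and
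\eqref{eq:crude} show that $\log N-\Upsilon\le c_2$ on
$\partial\Omega\setminus\{0\}$. The function $\log N-\Upsilon$ is subharmonic,
and by \eqref{eq:l2} it is bounded above for each fixed network. The
Phragm\'en--Lindel\"of maximum principle, with the exceptional boundary point
$0$, gives $\log N\le c_2+\Upsilon$ in $\Omega$.

On the ray $\arg s=\pi/2+\eta$, the coefficient of $\log(r_0/|s|)$ in $\Upsilon$
is $d\eta/(\eta_0+\eta)\le1/2$. Using \eqref{eq:crude} for $|s|\ge r_0$, and
conjugate symmetry, we conclude that for some $c_3\ge1$,
\begin{equation}\label{eq:ray}
N(s)\le c_3\big(1+|s|^{-1/2}\big)\qquad\text{when }|\arg s|=\pi/2+\eta .
\end{equation}
Without Assumption~\ref{as:growth}, \eqref{eq:ray} holds by \eqref{eq:l2} with
$\eta=\eta_0$ and $c_3=2\sqrt{V(0)}$.

\step{Step 4: inversion.}
On $\Sigma$ we have $|1+s\tau_i|\ge\cos\eta_0\ge1/2$. Thus
$\|I-F\|_\infty=\|sTF\|_\infty\le\min\{3,2\tau|s|\}$. Together with the identity
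$GA=I-sG(I+sT)$, this gives
\begin{equation}\label{eq:Q}
\|Q(s)\|_\infty\le\frac{6N(s)}{|s|}\quad(|s|\ge1),\qquad
\|Q(s)\|_\infty\le2\tau|s|\big(1+(1+\tau)N(s)\big)\quad(|s|\le1).
\end{equation}
By \eqref{eq:l2} and \eqref{eq:Q}, the rational matrix $Q$ is strictly proper and
has no pole in $\Sigma\cup\{0\}$. For $t>0$ we can therefore write
$k(t)=(2\pi\mathrm i)^{-1}\int e^{st}Q(s)\,ds$, with the integral taken along the
two rays in \eqref{eq:ray}. On these rays $|e^{st}|=e^{-|s|t\sin\eta}$, so
\[
\int_0^\infty\|k(t)\|_\infty\,dt\le\frac1{\pi\sin\eta}
\int_0^\infty\big\|Q\big(re^{\mathrm i(\pi/2+\eta)}\big)\big\|_\infty\frac{dr}r .
\]
By \eqref{eq:ray} and \eqref{eq:Q}, the last integrand is at most
$c(\tau)c_3r^{-1/2}$ for $r\le1$ and at most $12c_3r^{-2}$ for $r\ge1$. This
proves (i) and (iii).
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:gov}}

\begin{IEEEproof}
On the polyhedron $\{\|C^\top\xi\|_\infty\le\gamma\}$ we have
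$l_i\le\xi_i\le r_i$. If $\xi_i-\xi_j=\gamma$ for neighbors $i$ and $j$, then
$r_i=\xi_i$ and $l_j=\xi_j$, so $\dot\xi_i\le0\le\dot\xi_j$. The vector field is
Lipschitz in $\xi$, and Nagumo's theorem shows that the polyhedron is invariant.
Since $\psi(t)$ is an average of past values of $\xi$, it lies in the polyhedron
too.

From $\tau_0\ddot\psi+\dot\psi=\dot\xi$ and $\dot\psi(0)=0$ we get
$|\dot\psi_i|\le\nu$. Therefore
\[
|\tau_i\ddot\psi_i+\dot\psi_i|
=\Big|\frac{\tau_i}{\tau_0}\dot\xi_i+\Big(1-\frac{\tau_i}{\tau_0}\Big)\dot\psi_i\Big|\le\nu .
\]
As $D_i\nu\le\eps\gamma b_i/2$, the reference is admissible.

Now let $\theta^p\to\theta^*$, and put
$\delta(t_0):=\sup_{t\ge t_0}\|\theta^p(t)-\theta^*\|_\infty$. The derivative
$\dot\xi_i$ is zero or has the sign of $\theta_i^p-\xi_i$. Hence
\[
|\xi_i(t)-\theta_i^*|\le\max\{|\xi_i(t_0)-\theta_i^*|,\delta(t_0)\}\qquad(t\ge t_0).
\]
Since $\delta(t_0)\to0$, the quantity $|\xi_i-\theta_i^*|$ converges. By
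continuity, $\xi$ converges to some $\xi^\infty$. Then $\dot\xi$ converges, and
its limit must be zero. So $[\theta_i^*]_{l_i}^{r_i}=\xi_i^\infty$ for every $i$,
with $l_i$ and $r_i$ evaluated at $\xi^\infty$.

Suppose that $\max_i(\xi_i^\infty-\theta_i^*)>0$. Among the maximizers, choose
$i$ with the largest $\xi_i^\infty$. The last identity forces
$l_i=\xi_i^\infty$, so some neighbor $j$ has $\xi_j^\infty=\xi_i^\infty+\gamma$.
Since $\theta_j^*\le\theta_i^*+\gamma$, bus $j$ is also a maximizer, which
contradicts the choice of $i$. A negative minimum is excluded in the same way.
Thus $\xi\to\theta^*$ and $\dot\xi\to0$, and \eqref{eq:gov} gives
$\psi\to\theta^*$ and $\dot\psi,\ddot\psi\to0$.
\end{IEEEproof}

\end{document}
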